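# The second threshold for cover-free families, and a new bound on their rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(d,n)$ be the least number of rows of a $d$-disjunct matrix with $n$ columns. We prove that $t(d,n)=(4+o(1))d^2$ whenever $n/d^2\to\infty$ and $n\le 8d^3$. This determines the asymptotically optimal number of tests in zero-error nonadaptive group testing throughout that range, and shows that the Kautz–Singleton construction is optimal there, including its constant. We also lower the D'yachkov–Rykov bound on the rate of $d$-cover-free families from $(2+o(1))\log_2 d/d^2$ to $(0.691+o(1))\log_2 d/d^2$.

## 1. Introduction

A family of subsets of $[t]$ is *$d$-cover-free* if no member lies in the union of at most $d$ others. Equivalently, its incidence matrix is $d$-disjunct. Let $f(t,d)$ be the largest size of such a family, and let $t(d,n)$ be the least $t$ with $f(t,d)\ge n$. The *rate* is
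$$R(d)=\limsup_{t\to\infty}\frac{\log_2 f(t,d)}{t}.$$
A subset of a member is *private* if it lies in no other member.

### Previous results

**Constructions.** Let $q>\ell d$ be a prime power. The graphs of the polynomials of degree at most $\ell$ over $\mathbb F_q$ have $q$ points each and pairwise share at most $\ell$ points. They form a $d$-cover-free family, due to Kautz and Singleton [KS]. For fixed $\ell$ and $d\to\infty$, the prime number theorem gives
$$t(d,n)\le(\ell^2+o(1))d^2\qquad\text{for } n\le(\ell d)^{\ell+1}.\tag{1}$$

**Ground sets of size $cd^2$.** Erdős, Frankl and Füredi [EFF] studied this regime and conjectured that $f(t,d)>t$ requires $t\ge(d+1)^2$. After progress by Shangguan and Ge [SG], this was proved in October 2026, asymptotically by Huang and Liu [HL] and exactly by Hu and Zhang [HZ]. So the case $\ell=1$ of (1) marks the first threshold correctly.

Much less was known beyond it. For $d^2\ll n\le 8d^3$, the best bounds I know of are
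$$(1+o(1))d^2\le t(d,n)\le(4+o(1))d^2 .$$
To my knowledge, the order of magnitude of $f(\lfloor cd^2\rfloor,d)$ was not known for any $c>1$. Füredi's bound [Fü], for example, gives $O(d^{2\lceil 2c\rceil})$.

**The rate.** D'yachkov and Rykov [DR] proved in 1982 that $R(d)\le(2+o(1))\log_2 d/d^2$. Ruszinkó [Ru] and Füredi [Fü] gave simpler proofs with larger constants. I know of no improvement on the constant 2. The best lower bound is $\Omega(1/d^2)$, and the logarithmic gap is open; see [We] for a recent account.

### New results

**Theorem 1.** For every integer $j\ge1$ and every $\gamma>0$ there is $M$ such that
$$t(d,n)\ge(4j-\gamma)d^2\qquad\text{whenever } d\ge M \text{ and } n\ge Md^{\,j+1}.$$

Combining this with (1), and with the family of singletons, gives the following.

**Corollary 2.** Let $d\to\infty$.

1. If $n/d^2\to\infty$ and $n\le 8d^3$, then $t(d,n)=(4+o(1))d^2$.
2. For fixed $c$,
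$$f(\lfloor cd^2\rfloor,d)=\begin{cases}\Theta(d^2)&\text{if }0<c<4,\\ \Theta(d^3)&\text{if }4<c<8,\\ \Theta(d^4)&\text{if }9<c<12.\end{cases}$$

A nonadaptive group testing design that identifies every set of at most $d$ defectives must be $(d-1)$-cover-free, and any $d$-cover-free family gives such a design. So in the range of part 1, the optimal number of tests is $(4+o(1))d^2$, whatever decoder is used. This range includes $d=\lceil n^\theta\rceil$ for every fixed $\theta\in[1/3,1/2)$.

Theorem 1 keeps $j$ fixed. The next theorem has a smaller constant but holds for all $n$. Let
$$\sigma=\prod_{i\ge1}i^{\,2^{-i}}=1.66168\ldots$$
be Somos's quadratic recurrence constant.

**Theorem 3.** For all sufficiently large $d$ and all $n\ge2$,
$$t(d,n)\ge\Big(\frac4{\sigma^2}-o(1)\Big)d^2\Big(\frac{\ln n}{\ln(11d\ln d)}-3\Big),$$
where the $o(1)$ term depends only on $d$. Hence
$$R(d)\le\Big(\frac{\sigma^2}{4}+o(1)\Big)\frac{\log_2 d}{d^2},\qquad \frac{\sigma^2}4=0.6903\ldots$$

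### Method and credit

A related work is the paper of Wei and Roth [WR] on analog error-correcting codes. They treat a disjunct matrix as a real matrix, observe that when its column weights are minimal the columns form a spherical code, and analyse spherical codes through their coherence. They also prove that the Kautz–Singleton construction is asymptotically optimal *under a bound on the row weights*, by discarding the few columns with small private sets and counting what remains.

We use a similar private-set count with no constraint on the weights, and our second-moment bound resembles their coherence analysis. The columns of a general disjunct matrix need not have low coherence. We show that they behave as if they did once the points of each column are given suitable real weights. We then restrict to columns that share some heavily weighted points and apply a second-moment bound.

The borrowed ingredients include these:

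- Private sets go back to [EFF], and the deletion of large members appears in [DR, Ru].
- Restricting to members with common points is the classical Johnson and Elias–Bassalygo argument.
- The weights in Section 2 come from non-oblivious local search, in the spirit of Filmus and Ward [FW].
- The reciprocal sum $\sum 1/p_x$ in Section 4 is also used in [HZ].
- Section 3 uses the Pippenger–Kahn covering theorem, which is stated there.

## 2. The rate: proof of Theorem 3

**Lemma 4.** Let $\mathcal F$ be a family of at least two subsets of $[t]$, and let $k\ge1$ be an integer. One can choose, for each $A\in\mathcal F$, a set $U_A\subseteq A$ and a vector $v_A\in[0,1]^t$ such that:

1. $A\setminus U_A$ is covered by at most $k$ other members;
2. $v_A(x)=1/\sigma$ for all $x\in U_A$;
3. $\langle v_A,v_B\rangle\le(\|v_A\|_1+\|v_B\|_1)/(2k)$ whenever $A\ne B$.

*Proof.* For $m\ge0$ put $b_m=\prod_{i\ge1}(m+i)^{-2^{-i}}$. This sequence is decreasing, $b_0=1/\sigma$, and
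$$m\,b_{m-1}^2=b_m\qquad(m\ge1).$$
Put $\phi(m)=\sum_{0\le i<m}b_i^2$.

Fix $A$. Choose $B_1,\dots,B_k\in\mathcal F\setminus\{A\}$, with repetition allowed, to maximize $\sum_{x\in A}\phi(m_x)$, where $m_x=|\{i:x\in B_i\}|$. Let $U_A=\{x\in A:m_x=0\}$. Set $v_A(x)=b_{m_x}$ for $x\in A$, and $v_A(x)=0$ otherwise. Properties 1 and 2 hold.

Deleting $B_i$ lowers the objective by $\sum_{x\in A\cap B_i}b_{m_x-1}^2$. These $k$ losses add up to
$$\sum_{x\in A\setminus U_A}m_xb_{m_x-1}^2=\sum_{x\in A\setminus U_A}b_{m_x}\le\|v_A\|_1 .$$
So some deletion loses at most $\|v_A\|_1/k$. Inserting any $B\ne A$ afterwards gains at least $\sum_{x\in A\cap B}v_A(x)^2$, because $(b_m)$ is decreasing. By maximality,
$$\sum_{x\in A\cap B}v_A(x)^2\le\|v_A\|_1/k .$$
Property 3 now follows from $v_A(x)v_B(x)\le(v_A(x)^2+v_B(x)^2)/2$. ∎

*Proof of Theorem 3.* Let $\mathcal F$ be a $d$-cover-free family on $[t]$ with $n$ members. Put
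$$g=\lceil d/\ln d\rceil,\qquad k=d-g,\qquad \Gamma=\big(2(k-1)/\sigma-1\big)^2 .$$
Then $\Gamma=(4/\sigma^2-o(1))d^2$. For large $d$ we have $g\ge2$ and $1<\Gamma\le2d^2$. Apply Lemma 4.

Suppose a set $S$ lies in $U_A$ for $k^2$ different members $A$, and let $v$ be the average of their vectors $v_A$. Use property 3 for the cross terms and $\|v_A\|_2^2\le\|v_A\|_1$ for the diagonal terms. Since the vectors are nonnegative,
$$\|v\|_2^2\le\Big(\frac1k+\frac1{k^2}\Big)\|v\|_1\le\frac{\|v\|_1}{k-1}.$$
Therefore
$$\sum_{x\in[t]}\big(2(k-1)v(x)-1\big)^2\le t .$$
Each $x\in S$ contributes $\Gamma$ to this sum, so $|S|\le t/\Gamma$.

Put $j=\lfloor t/\Gamma\rfloor+1$ and $s=\lceil j/2\rceil$. Then $j\le t$, $j\le gs$ and $t/s\le4d^2$. Every $j$-set lies in $U_A$ for fewer than $k^2$ members $A$. So the number of members with $|U_A|\ge gs$ is at most
$$k^2\binom tj\Big/\binom{gs}j\le d^2\Big(\frac{et}{gs}\Big)^j\le d^2(11d\ln d)^j .$$

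If $|U_A|<gs$, split $U_A$ into at most $g$ parts of size at most $s$. One part is private, since otherwise $A$ is covered by at most $k+g=d$ other members. So the number of such members is at most
$$\sum_{i\le s}\binom ti\le(et/s)^s\le(11d^2)^{(j+1)/2}.$$

Adding the two counts gives $n\le(11d\ln d)^{j+2}$. Since $t\ge\Gamma(j-1)$, the theorem follows. ∎

## 3. Weights with no asymptotic loss

To reach the constant 4 we need better weights. We obtain them from linear programming duality and the following theorem.

**Theorem P** (Pippenger, in Kahn's fractional form; see [Ka, KK]). For every integer $L$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Let a hypergraph have edges of size at most $L$, carrying nonnegative weights of total $W$. Suppose that the edges through any vertex have total weight at least 1, and that the edges through any two distinct vertices have total weight at most $\delta$. Then the vertices can be covered by at most $(1+\varepsilon)W$ edges.

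In a cover-free family, some pairs of points may lie together too often for Theorem P to apply. We will group such points into *blocks*, and cover each block either whole or point by point.

Let $V$ be a set partitioned into nonempty blocks, and let $y:V\to[0,1]$. Write $y(C)=\sum_{x\in C}y(x)$. For $B\subseteq V$ define
$$\operatorname{val}_y(B)=\sum_{C\subseteq B}y(C)+\sum_{C\not\subseteq B}\ \max_{x\in C\cap B}y(x),$$
where $C$ runs over the blocks and an empty maximum is 0. Write $a_+=\max(a,0)$.

**Lemma 5.** For every integer $L\ge1$ and all $\varepsilon,\kappa\in(0,1)$, every sufficiently small $\eta>0$ has the following property for all positive integers $k,n$.

Let $V$ be a set of at most $Lk$ points, partitioned into blocks of size at most $L$. Let $\mathcal B$ be a finite list of subsets of $V$, each of size at most $L$, with repetition allowed. Suppose that:

- **(a)** every block lies in some member of $\mathcal B$;
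- **(b)** any two points from different blocks lie together in at most $\eta n/k$ members;
- **(c)** every cover of $V$ by members of $\mathcal B$ uses at least $(1-\varepsilon)k$ of them.

Then there is $y:V\to[0,1]$ with $y(C)\le1$ for every block $C$, and
$$y(V)\ge(1-3\varepsilon)k,\qquad \sum_{B\in\mathcal B}(\operatorname{val}_y(B)-1)_+\le\kappa n .$$

*Proof.* The *items* of a block $C$ are its points and one extra symbol $[C]$. There are at most $2Lk$ items in all. We say that $B$ contains $[C]$ if $C\subseteq B$. A *pattern* of $B$ is a nonempty set of items that are contained in $B$ and belong to distinct blocks. Patterns have size at most $L$. By (a), every single item forms a pattern of some member.

**The linear program.** Take nonnegative variables $\lambda_{B,e}$ for each member $B$ and pattern $e$ of $B$, $\mu_u$ for each item $u$, and $a_C,a'_C$ for each block $C$. Write $\alpha_u=a_C$ if $u=[C]$, and $\alpha_u=a'_C$ if $u\in C$. Minimize $\sum\lambda_{B,e}+\sum\mu_u$ subject to
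$$\mu_u+\sum_{B,\ e\ni u}\lambda_{B,e}\ge\alpha_u,\qquad a_C+a'_C\ge1,\qquad \sum_e\lambda_{B,e}\le\frac{Lk}{\kappa n},$$
for all $u$, $C$ and $B$ respectively. The program is feasible, since the $\mu_u$ have no upper bound. Let $\Lambda\ge0$ be its optimum.

**Rounding.** We show that $\Lambda\ge(1-3\varepsilon)k$.

Take an optimal solution with $a_C+a'_C=1$ for all $C$, and put $\xi=\varepsilon/(4L)$. Move each $a_C$ to the nearest point of $[\xi,1-\xi]$, keep $a'_C=1-a_C$, and add $\xi$ to every $\mu_u$. The new solution is feasible, costs at most $\Lambda+\varepsilon k/2$, and has $\alpha_u\ge\xi$ for all $u$. Let $\lambda(e)=\sum_B\lambda_{B,e}$, with $\mu_u$ added when $e=\{u\}$.

Independently for each block $C$, *activate* the item $[C]$ with probability $a_C$, and otherwise activate all the points of $C$. Set
$$\lambda'(e)=\lambda(e)\prod_{u\in e}\frac{\mathbf 1[u\text{ is active}]}{\alpha_u}.$$
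Then $\mathbb E\lambda'(e)=\lambda(e)$ and $\lambda'(e)\le\xi^{-L}\lambda(e)$.

By (b), at most $L^2\eta n/k$ members meet two given distinct blocks. By the third constraint, the patterns that use both blocks therefore have total $\lambda'$-weight at most
$$\delta:=\xi^{-L}L^3\eta/\kappa$$
in every outcome.

Condition on an item $u$ being active, and put $Z_u=\sum_{e\ni u}\lambda'(e)$. Its conditional mean $m$ is at least 1, by the first constraint. Two terms $\lambda'(e),\lambda'(e')$ of this sum are independent unless $e$ and $e'$ both use some block other than that of $u$. For fixed $e$, such patterns $e'$ have total $\lambda'$-weight at most $L\delta$. Hence $\operatorname{Var}Z_u\le mL\delta$, and
$$\mathbb E(1-Z_u)_+\le\mathbb E\,|1-Z_u/m|\le\sqrt{L\delta}.$$

For each active $u$, add $(1-Z_u)_+$ to the weight of $\{u\}$. We obtain a weighted hypergraph on the active items in which every vertex has weight at least 1 and every pair has weight at most $\delta$. Its expected total weight is at most
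$$\Lambda+\varepsilon k/2+2Lk\sqrt{L\delta}.$$

Let $\eta$ be so small that this is at most $\Lambda+\varepsilon k$ and that Theorem P applies. This requirement depends only on $L,\varepsilon,\kappa$. In some outcome, the active items are then covered by at most $(1+\varepsilon)(\Lambda+\varepsilon k)$ patterns. Replacing each pattern by a member that contains it gives a cover of $V$. By (c),
$$(1+\varepsilon)(\Lambda+\varepsilon k)\ge(1-\varepsilon)k,$$
and so $\Lambda\ge(1-3\varepsilon)k$.

**Duality.** By linear programming duality, there are nonnegative numbers $z_u,g_C,h_B$ with
$$\sum_Cg_C-\frac{Lk}{\kappa n}\sum_Bh_B=\Lambda$$
and
$$z_u\le1,\qquad g_C\le z_{[C]},\qquad g_C\le\sum_{x\in C}z_x,\qquad \sum_{u\in e}z_u\le1+h_B\ \text{ for every pattern $e$ of $B$}.$$
Since $\Lambda\ge0$ and $\sum g_C\le Lk$, we have $\sum h_B\le\kappa n$.

Choose $0\le y(x)\le z_x$ so that $y(C)=g_C$ for every block. Then $y(C)\le1$ and $y(V)\ge\Lambda$. For nonempty $B$, form the pattern $e$ consisting of $[C]$ for each $C\subseteq B$, together with a point of largest weight in $C\cap B$ for each other block that meets $B$. Then
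$$\operatorname{val}_y(B)\le\sum_{u\in e}z_u\le1+h_B,$$
which completes the proof. ∎

## 4. Proof of Theorem 1

We first treat families with bounded intersections.

**Proposition 6.** Let $j,L$ be positive integers and let $0<\varepsilon<1/4$. There is $M$ with the following property. Let $\mathcal F$ be a $k$-cover-free family with $n$ members on $t\le Lk^2$ points, where $k\ge M$ and $n\ge Mk^{j+1}$. Suppose that $|A|\le Lk$ and $|A\cap B|\le L$ for all distinct $A,B\in\mathcal F$. Then
$$(1-4\varepsilon)^2k^2\le\Big(\frac1{4j}+\varepsilon\Big)t .$$

*Proof.* Write $\deg(x)$ for the number of members containing $x$, and $\deg(x,x')$ for the number containing both $x$ and $x'$.

**Step 1: frequent pairs form a graph of bounded degree.** Put $D=\lceil12L/\varepsilon\rceil$ and $X=\{x:\deg(x)\le Dn/k\}$. We have
$$\sum_x\deg(x)^2=\sum_{A,B}|A\cap B|\le Ln^2+Lkn\le2Ln^2,$$
and so
$$\sum_A|A\setminus X|=\sum_{x\notin X}\deg(x)\le 2Lnk/D.\tag{2}$$

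For $\eta>0$, let $G_\eta$ be the graph on $X$ in which distinct points $x,x'$ are adjacent if $\deg(x,x')>\eta n/k$. For $x\in X$, counting ordered pairs of distinct members through $x$ gives
$$\sum_{x'\ne x}\deg(x,x')\big(\deg(x,x')-1\big)\le L\deg(x)^2\le LD^2n^2/k^2 .$$
If $\eta n/k\ge2$, it follows that $G_\eta$ has maximum degree at most $2LD^2/\eta^2$. Since $t\le Lk^2$, it then has at most $K(\eta)k^2$ connected vertex sets of size at most $L+1$, where $K(\eta)\ge1$ depends only on $\eta,L,\varepsilon$. Put
$$\beta(\eta)=\frac14\Big(\frac{\varepsilon}{2j}\Big)^{2j}K(\eta)^{-j},\qquad \kappa(\eta)=\frac{\varepsilon\,\beta(\eta)}{2L^j}.$$

Let $\eta_0=1$. For $0\le i<D$, choose $0<\eta_{i+1}\le\eta_i$ small enough for Lemma 5 with parameters $L,\varepsilon,\kappa(\eta_i)$. These finitely many constants depend only on $j,L,\varepsilon$. We take $M$ sufficiently large in terms of all of them. In particular, $\eta_Dn/k\ge2$.

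**Step 2: blocks and weights.** Let $N_i(A)$ be the number of components of the induced graph $G_{\eta_i}[A\cap X]$. It is nonincreasing in $i$ and lies in $[0,Lk]$. So some $i<D$ satisfies
$$\sum_A\big(N_i(A)-N_{i+1}(A)\big)\le Lnk/D.\tag{3}$$
Fix this $i$. Write $G=G_{\eta_i}$ and $G'=G_{\eta_{i+1}}$, so that $G\subseteq G'$. Write $K,\beta,\kappa$ for the values at $\eta_i$.

Call $A\in\mathcal F$ *good* if both of the following hold:

- $|A\setminus X|+N_i(A)-N_{i+1}(A)\le\varepsilon k$;
- no private subset of $A$ is a singleton or a $G'$-connected set of size at most $L+1$.

By (2) and (3), at most $3Ln/(\varepsilon D)\le n/4$ members fail the first condition. A set is private to at most one member, so at most $(L+K(\eta_{i+1}))k^2\le n/4$ members fail the second. Thus at least $n/2$ members are good.

Let $A$ be good. Every $(L+1)$-subset of $A$ is private, so none is $G'$-connected. Hence every component of $G'[A\cap X]$ has size at most $L$. By goodness, each component lies in another member.

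The *blocks* of $A$ are those components of $G'[A\cap X]$ that are also connected in $G$. Let $V_A$ be their union. Each remaining component splits in $G$, so there are at most $N_i(A)-N_{i+1}(A)$ of them. Covering these components and the points of $A\setminus X$ one at a time, we cover $A\setminus V_A$ by at most $\varepsilon k$ other members. So any cover of $V_A$ by other members uses at least $(1-\varepsilon)k$ of them.

Points in different blocks are nonadjacent in $G'$. Lemma 5 therefore applies to $V_A$ and the list $(B\cap V_A)_{B\ne A}$. Let $y_A$ be the resulting weights, and for every $B\in\mathcal F$ put
$$h(A,B)=\big(\operatorname{val}_{y_A}(B\cap V_A)-1\big)_+ .$$
Then
$$\sum_{B\ne A}h(A,B)\le\kappa n,\qquad h(A,A)\le Lk.\tag{4}$$

Since each block has weight at most 1, $A$ has at least $(1-3\varepsilon)k\ge\varepsilon k$ blocks. Call the $\lfloor\varepsilon k\rfloor$ heaviest its *top* blocks, breaking ties arbitrarily, and call the rest *low*. Let $\theta_A\in[0,1]$ be the least weight of a top block. Each low block has weight at most $\theta_A$, and
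$$\sum_{C\text{ low}}y_A(C)\ge(1-4\varepsilon)k.\tag{5}$$

**Step 3: members that share $j$ top blocks.** Let $\mathcal C$ be the collection of $G$-connected sets of size at most $L$. It contains every block, and $|\mathcal C|\le Kk^2$. For a $j$-element subset $S$ of $\mathcal C$, let $\mathcal F_S$ consist of the good members that have every element of $S$ as a top block. Then
$$\sum_S|\mathcal F_S|\ge\frac n2\binom{\lfloor\varepsilon k\rfloor}{j}\ge\frac n2\Big(\frac{\varepsilon k}{2j}\Big)^j .$$
There are at most $(Kk^2)^j$ sets $S$, so Cauchy–Schwarz gives
$$\sum_S|\mathcal F_S|^2\ge\beta n^2 .$$

A member lies in $\mathcal F_S$ for at most $k^j$ sets $S$. Two distinct members share at most $L$ blocks, so they lie together in $\mathcal F_S$ for at most $L^j$ sets $S$. By (4),
$$\sum_S\ \sum_{A,B\in\mathcal F_S}h(A,B)\le Lnk^{j+1}+L^j\kappa n^2\le\Big(\frac LM+\frac{\varepsilon\beta}2\Big)n^2\le\varepsilon\beta n^2 .$$
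Comparing the last two displays, we find $S$ with $\mathcal F_S\ne\emptyset$ and
$$\sum_{A,B\in\mathcal F_S}h(A,B)\le\varepsilon|\mathcal F_S|^2 .$$

**Step 4: the second-moment bound.** Let $p_x$ be the fraction of members of $\mathcal F_S$ that contain $x$. For a subset $U$ of a member of $\mathcal F_S$, put $\Phi(U)=\sum_{x\in U}1/p_x$. Let $\bar h(A)$ be the average of $h(A,B)$ over $B\in\mathcal F_S$. For $A$ chosen uniformly from $\mathcal F_S$,
$$\mathbb E\,\bar h(A)\le\varepsilon,\qquad \mathbb E\,\Phi(A)=|\{x:p_x>0\}|\le t.\tag{6}$$

Fix $A\in\mathcal F_S$. Every $B\in\mathcal F_S$ contains the $j$ blocks in $S$, and each of them has $y_A$-weight at least $\theta_A$. So
$$j\theta_A+\sum_{C\text{ low}}\ \max_{x\in C\cap B}y_A(x)\le\operatorname{val}_{y_A}(B\cap V_A)\le1+h(A,B).$$
Put $q_C=\max_{x\in C}p_xy_A(x)$. The average over $B\in\mathcal F_S$ of $\max_{x\in C\cap B}y_A(x)$ is at least $q_C$. Therefore
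$$\theta_A\sum_{C\text{ low}}q_C\le\theta_A\big(1-j\theta_A+\bar h(A)\big)\le\frac1{4j}+\bar h(A).\tag{7}$$

A low block satisfies both $y_A(C)\le\theta_A$ and $y_A(C)\le q_C\Phi(C)$. Hence
$$y_A(C)\le\sqrt{\theta_A\,q_C\,\Phi(C)} .$$
Sum this over the low blocks. By (5), Cauchy–Schwarz and (7),
$$(1-4\varepsilon)k\le\sqrt{\Big(\frac1{4j}+\bar h(A)\Big)\Phi(A)} .$$
Finally, average over $A\in\mathcal F_S$ and apply Cauchy–Schwarz with (6). This gives
$$(1-4\varepsilon)k\le\sqrt{\Big(\frac1{4j}+\varepsilon\Big)t},$$
as required. ∎

*Proof of Theorem 1.* Let $\mathcal F$ be a $d$-cover-free family on $[t]$ with $n$ members. We may assume that $t\le4jd^2$. Fix $0<\varepsilon<1/4$, and trim $\mathcal F$ in two stages.

1. While some member has more than $4jd/\varepsilon$ points, discard it and delete its points from all other members. This happens at most $\lfloor\varepsilon d\rfloor$ times.
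2. Treat each remaining set $A$ in turn. While it shares more than $4j/\varepsilon^2$ points with another remaining set, delete those points from $A$. Since $|A|\le4jd/\varepsilon$, this happens at most $\lfloor\varepsilon d\rfloor$ times for each $A$.

The points that a surviving member loses are covered by at most $2\lfloor\varepsilon d\rfloor$ other original members. So the trimmed sets are distinct and form a $k$-cover-free family, where
$$k=d-2\lfloor\varepsilon d\rfloor\ge(1-2\varepsilon)d\ge d/2 .$$
This family has at least $n-d$ members. It satisfies the hypotheses of Proposition 6 with $L=\lceil4j/\varepsilon^2\rceil$ once $d$ and $n/d^{j+1}$ are large enough. Hence
$$t\ge\frac{(1-4\varepsilon)^2(1-2\varepsilon)^2}{1/(4j)+\varepsilon}\,d^2 .$$
For $\varepsilon$ small enough in terms of $j$ and $\gamma$, this is at least $(4j-\gamma)d^2$. ∎

## 5. What remains open

For $d^3\ll n\le81d^4$, Theorem 1 and (1) place $t(d,n)/d^2$ between $8-o(1)$ and $9+o(1)$, and the true value is not determined here. Nor is the leading constant of $f(\lfloor cd^2\rfloor,d)$ for $1<c<4$. Theorem 3 improves the upper bound on $R(d)$ by a factor of about 2.9, but it does not close the logarithmic gap.
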